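\documentclass[letter,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\AM}{\mathrm{AM}}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hw}{\mathcal H_\omega}
\newcommand{\Hn}{\mathcal H_0}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}

\title{A short proof of the regularity of weak minimizers\\ of the K-energy on cscK manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berman, Darvas and Lu proved that if a K\"ahler class contains a cscK metric, then every finite energy minimizer of the K-energy is a pullback of that metric by an automorphism. We give a short direct proof. Moving the smooth endpoint in the Berman--Berndtsson slope inequality shows that a geodesic from a cscK potential to a minimizer has its initial tangent in the kernel of the Lichnerowicz operator. Flowing along the resulting holomorphic vector field reduces the distance to the minimizer, and the theorem follows. We use neither twisted energies nor reductivity of the automorphism group, and uniqueness of cscK metrics is a consequence of the argument.
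\end{abstract}

\section{Introduction and main results}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. We write
\[
\Hw=\{u\in C^\infty(X,\mathbb R)\mid \omega_u:=\omega+i\ddbar u>0\}
\]
for its space of K\"ahler potentials and $G=\mathrm{Aut}_0(X)$ for the identity component of its group of biholomorphisms. The potentials of constant scalar curvature K\"ahler (cscK) metrics are the critical points of Mabuchi's K-energy $E$. This functional extends to the completion $\Ec^1$ of $\Hw$ in Darvas' metric $d_1$; the definitions are in Section 2.

Darvas and Rubinstein conjectured that the minimizers of the extension are smooth, and they reduced a form of Tian's properness conjecture to this statement \cite{DR}. Berman, Darvas and Lu proved it for classes that contain a cscK metric. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.4]{BDL20}}]\label{thm:main}
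Assume that $\omega$ is cscK, and let $v\in\Ec^1$ be a minimizer of $E:\Ec^1\to(-\infty,+\infty]$. Then $v$ is a smooth cscK potential, and $g^*\omega_v=\omega$ for some $g\in G$.
\end{theorem}

About the K-energy we quote two general facts, both valid in every K\"ahler class and both also used in \cite{BDL20}. One is the slope inequality of \cite{BB} between two \emph{smooth} potentials. The other is approximation by smooth potentials with convergent K-energy \cite{BDL17}. The rest of the proof uses basic properties of geodesics and linear elliptic regularity.

Every cscK potential minimizes $E$, so the proof also recovers the uniqueness of cscK metrics modulo $G$, due to Berman and Berndtsson \cite{BB}. In \cite{BDL20} that theorem was one of the inputs. The main application is properness, whose short derivation we include in Section 4.

\begin{corollary}[{\cite[Theorem 1.5]{BDL20}}]\label{cor:proper}
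If $\omega$ is cscK, there are $C,D>0$ such that
\[
E(u)\ge C\inf_{g\in G}J_\omega(g.u)-D\qquad\text{for all }u\in\Hw.
\]
\end{corollary}

The K-stability results of \cite{BDL20} are deduced there from this inequality, and we have nothing to add to that deduction.

\paragraph{Further relations to previous results.}
The proof in \cite{BDL20} extends the perturbation method of \cite{BB} (see also \cite{BB25}). One constructs weak minimizers of a family of twisted K-energies and controls them with Aubin's $I$ functional. Their limit is identified by means of approximate critical points and a strict convexity theorem. Finally the twisting form is varied. Reductivity is used both to choose a point of the $G$-orbit and to show that the orbit is closed. The same scheme is followed for weighted metrics in \cite{AJL} and for coupled metrics in \cite{FS}. None of these steps occurs below.

Chen and Cheng \cite{CC} later proved regularity of minimizers without assuming that a cscK metric exists. That stronger result, which we do not reprove, rests on their nonlinear a priori estimates. See \cite[Appendix B]{BJ} for the weighted case and \cite{Liu} for a recent simplification of the estimates.

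It would be natural to argue that a weak geodesic along which $E$ is affine comes from a holomorphic vector field. This is false in general \cite{Be}, although Li \cite{Li} proved it for geodesics between nondegenerate $C^{1,\bar1}$ minimizers. We only prove a statement about the initial tangent, which turns out to be enough.

Several of our tools are borrowed. The slope inequality is applied at a perturbed potential $\varphi+\eps h$ already in \cite{BB,BDL20}, with $h$ a particular solution of a linearized equation. Here $h$ is an arbitrary test function, as in Minty's device for monotone operators \cite{Mi}. The penalization on $G$ is the one behind Ekeland's variational principle \cite{Ek}. Lemma \ref{lem:tangent} is a variant of \cite[Lemma 3.4]{BDL20} in which both endpoints move, and we prove it directly by the argument of Scheff\'e's lemma. To our knowledge, Proposition \ref{prop:kernel} has not been proved directly or used in this way before.

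\section{Preliminaries}

This section contains only standard material, for which \cite{Da19} is a general reference. We put $V=\int_X\omega^n$ and, for $u\in\Hw$,
\[
\mu_u=V^{-1}\omega_u^n,\qquad \|f\|_u=\int_X|f|\,\mu_u .
\]
All these norms define the same space $L^1$. We also write $a^+=\max(a,0)$.

\subsection{The metric space $(\Ec^1,d_1)$}

The Monge--Amp\`ere energy $\AM:\Hw\to\mathbb R$ is determined by $\AM(0)=0$ and $\frac{d}{dt}\AM(u_t)=\int_X\dot u_t\,\mu_{u_t}$. It extends by monotonicity to $\omega$-plurisubharmonic functions, and $\Ec^1$ is the set where the extension is finite. We denote by $\Hn\subset\Hw$ and $\Ec^1_0\subset\Ec^1$ the subsets where $\AM=0$. Aubin's functional is $J_\omega(u)=\int_Xu\,\mu_0-\AM(u)$.

Let $d_1$ be the path length metric on $\Hw$ given by the norms $\|\cdot\|_u$. Straight segments show that $d_1(u,w)\le\sup_X|u-w|$. The completion of $(\Hw,d_1)$ is $\Ec^1$, and $v_j\to v$ in $d_1$ exactly when $v_j\to v$ in $L^1$ and $\AM(v_j)\to\AM(v)$ \cite[Theorem 2, Proposition 5.9]{Da15}. Every $v\in\Ec^1$ is the limit of a decreasing sequence in $\Hw$ \cite{BK}, and any such sequence converges in $d_1$.

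\subsection{Geodesics and their initial tangents}

Any $\varphi,\psi\in\Hw$ are joined by Chen's weak geodesic $[0,1]\ni t\mapsto u_t$ \cite{Ch}, which is $C^1$ on $[0,1]\times X$ and convex in $t$. By the comparison principle, $u_t$ is monotone in the endpoints, and adding a constant to both endpoints adds it to $u_t$. Moreover
\begin{equation}\label{eq:speed}
\int_X\dot u_0\,\mu_\varphi=\AM(\psi)-\AM(\varphi),\qquad \|\dot u_0\|_\varphi=d_1(\varphi,\psi).
\end{equation}
The first formula holds because $\AM(u_t)$ is affine in $t$, and the second is \cite[Theorem 1]{Da15}.

Now let $v\in\Ec^1$ and choose $\psi_k\in\Hw$ decreasing to $v$. The weak geodesics from $\varphi$ to $\psi_k$ decrease to a curve $t\mapsto u_t\in\Ec^1$ that does not depend on this choice. It is called the finite energy geodesic from $\varphi$ to $v$. Along it $\AM$ is affine, and \cite[Theorem 2]{Da15}
\begin{equation}\label{eq:metricgeod}
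d_1(u_s,u_t)=|s-t|\,d_1(\varphi,v).
\end{equation}
By convexity, $(u_t-\varphi)/t$ decreases as $t\searrow0$. Its limit is the \emph{initial tangent}
\begin{equation}\label{eq:ell}
\ell(\varphi,v):=\inf_{0<t\le1}\frac{u_t-\varphi}{t}\ \le\ v-\varphi .
\end{equation}

\subsection{The K-energy}

Let $S_u=\mathrm{Tr}^{\omega_u}\Ric\omega_u$ be the scalar curvature of $\omega_u$ and $\bar S$ its average. On $\Hw$ the K-energy is determined by $E(0)=0$ and $\frac{d}{dt}E(u_t)=\int_X\dot u_t(\bar S-S_{u_t})\,\mu_{u_t}$. The Chen--Tian formula extends it to $\Ec^1$:
\[
E(u)=\mathrm{Ent}(\omega^n,\omega_u^n)+\bar S\,\AM(u)-n\,\AM_{\Ric\omega}(u).
\]
Here $\mathrm{Ent}$ is the normalized relative entropy, and $\AM_{\Ric\omega}$ is the Monge--Amp\`ere energy contracted with $\Ric\omega$. Adding a constant to $u$ does not change $E(u)$. We will not need the formula itself, only the next two theorems.

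\begin{theorem}[{\cite[Theorem 1.1 and Lemma 3.5]{BB}}]\label{thm:slope}
For all $\varphi,\psi\in\Hw$,
\[
E(\psi)-E(\varphi)\ge\int_X\ell(\varphi,\psi)\,(\bar S-S_\varphi)\,\mu_\varphi .
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{BDL17}}]\label{thm:approx}
The functional $E$ is the greatest $d_1$-lower semicontinuous extension of $E|_{\Hw}$ to $\Ec^1$. In particular, for each $v\in\Ec^1$ there are $v_j\in\Hw$ with $d_1(v_j,v)\to0$ and $E(v_j)\to E(v)$.
\end{theorem}

Together they show that every cscK potential minimizes $E$ on $\Ec^1$.

\subsection{Automorphisms and the Lichnerowicz operator}

The group $G$ is a connected finite dimensional Lie group acting smoothly on $X$. Its Lie algebra consists of the real parts of holomorphic vector fields. For $g\in G$ and $u\in\Hw$, let $g.u\in\Hn$ be the normalized potential of $g^*\omega_u$. Applying Green's operator to $\mathrm{Tr}^\omega g^*\omega-n$ shows that $(g.0)(x)$ is smooth in $(g,x)$.

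For $\varphi\in\Hw$ let $L_\varphi=\mathcal D^*\mathcal D$, where $\mathcal D=\bar\partial\nabla^{1,0}$ is taken with respect to $\omega_\varphi$. If $\varphi$ is cscK, then $L_\varphi$ is a real, self-adjoint, elliptic operator with smooth coefficients. It is the linearization of the cscK equation \cite[Section 4.1]{Sz}: for $h\in C^\infty(X,\mathbb R)$,
\begin{equation}\label{eq:lin}
\bar S-S_{\varphi+\eps h}=\eps L_\varphi h+O(\eps^2)\quad\text{uniformly on }X.
\end{equation}
We write $\ker L_\varphi$ for the finite dimensional space of smooth real solutions of $L_\varphi h=0$.

Suppose that $\omega$ is cscK and $h\in\ker L_0$. Then $\mathcal Dh=0$, so $\xi_h:=\mathrm{Re}\,\nabla^{1,0}h$ lies in the Lie algebra of $G$. By Cartan's formula, its flow satisfies
\begin{equation}\label{eq:flow}
\frac{d}{dt}\Big|_{t=0}\exp(t\xi_h)^*\omega=i\ddbar h .
\end{equation}

\section{The initial tangent method}

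\paragraph{Outline of the proof of Theorem \ref{thm:main}.}
Let $v$ be a minimizer. The slope inequality suggests that
\[
\int_X\ell(\varphi,v)(\bar S-S_\varphi)\,\mu_\varphi\le0\quad\text{for \emph{every} }\varphi\in\Hw .
\]
At a cscK potential the factor $\bar S-S_\varphi$ vanishes. Differentiating there gives the linear equation $L_\varphi\,\ell(\varphi,v)=0$ (Proposition \ref{prop:kernel}). Only continuity of $\ell$ is needed for this (Lemma \ref{lem:tangent}). So at each point of the orbit $G.0$, the geodesic towards $v$ is tangent to the orbit. A point of the orbit that is closest to $v$ must then be $v$ itself. Adding a penalty term spares us from proving that a closest point exists.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\AM(v)=0$. Choose a right-invariant Riemannian metric on $G$, with distance $d_G$. As $\ker L_0$ is finite dimensional, we can scale this metric so that
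\[
|\xi_h|\le\tfrac12\|h\|_0\qquad\text{for all }h\in\ker L_0 .
\]
A homogeneous metric is complete, so closed $d_G$-balls are compact. Hence the continuous function
\[
\Phi(g)=d_1(g.0,v)+d_G(\mathrm{id},g)
\]
attains its minimum at some $g\in G$. Put $\varphi=g.0$, $r=d_1(\varphi,v)$ and $f=\ell(\varphi,v)$. We will show that $r=0$.

The metric $\omega_\varphi=g^*\omega$ is cscK, so $f\in\ker L_\varphi$ by Proposition \ref{prop:kernel} below. Thus $f=h\circ g$ with $h\in\ker L_0$. Lemma \ref{lem:tangent}(i) below gives $\int_Xf\mu_\varphi=0$ and $\|h\|_0=\|f\|_\varphi=r$. For small $t\geq0$ set
\[
g_t=\exp(t\xi_h)\circ g,\qquad w_t=g_t.0 .
\]
By right-invariance, $d_G(g,g_t)\le t|\xi_h|\le tr/2$. By \eqref{eq:flow}, $i\ddbar\dot w_0=g^*(i\ddbar h)=i\ddbar f$. Differentiating $\AM(w_t)=0$ gives $\int_X\dot w_0\,\mu_\varphi=0$. Therefore $\dot w_0=f$.

Let $t\mapsto u_t\in\Ec^1_0$ be the geodesic from $\varphi$ to $v$. Both $(u_t-\varphi)/t$ and $(w_t-\varphi)/t$ tend to $f$ in $L^1$, the first by Lemma \ref{lem:tangent}(i). Since $\mu_{w_t}\le2\mu_\varphi$ for small $t$, Lemma \ref{lem:tangent}(ii) yields
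\[
d_1(w_t,u_t)\le2\|u_t-w_t\|_{w_t}=o(t).
\]
By \eqref{eq:metricgeod} we have $d_1(u_t,v)=(1-t)r$. The triangle inequalities for $d_1$ and $d_G$ now give
\[
\Phi(g)\le\Phi(g_t)\le(1-t)r+o(t)+d_G(\mathrm{id},g)+\frac{tr}2=\Phi(g)-\frac{tr}2+o(t).
\]
Hence $r=0$. So $v=g.0$ is a smooth cscK potential, and $(g^{-1})^*\omega_v=\omega$.
\end{proof}

It remains to prove the two statements used above. The first is the only place where the K-energy enters.

\begin{proposition}\label{prop:kernel}
Let $\varphi\in\Hw$ be cscK and let $v\in\Ec^1$ minimize $E$. Then $\ell(\varphi,v)$ agrees almost everywhere with an element of $\ker L_\varphi$.
\end{proposition}

\begin{proof}
Note that $E(v)\le E(0)$ is finite. Take $v_j\in\Hw$ as in Theorem \ref{thm:approx}, and choose $\eps_j>0$ tending to $0$ with $E(v_j)-E(v)\le\eps_j^2$. Fix $h\in C^\infty(X,\mathbb R)$. For large $j$ we have $\varphi_j:=\varphi+\eps_jh\in\Hw$, and $E(\varphi_j)\ge E(v)$ because $v$ is a minimizer. By Theorem \ref{thm:slope},
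\[
\eps_j\ \ge\ \frac{E(v_j)-E(\varphi_j)}{\eps_j}\ \ge\ \int_X\ell(\varphi_j,v_j)\,\frac{\bar S-S_{\varphi_j}}{\eps_j}\,\mu_{\varphi_j}.
\]
The first factor in the integral tends to $\ell(\varphi,v)$ in $L^1$, by Lemma \ref{lem:tangent}(iii) below. The second tends uniformly to $L_\varphi h$ by \eqref{eq:lin}, and $\mu_{\varphi_j}/\mu_\varphi\to1$ uniformly. Therefore
\[
\int_X\ell(\varphi,v)\,L_\varphi h\ \mu_\varphi\le0 .
\]
Replacing $h$ by $-h$ gives equality. Thus the integrable function $\ell(\varphi,v)$ satisfies $L_\varphi\ell(\varphi,v)=0$ in the sense of distributions, and elliptic regularity finishes the proof.
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $t\mapsto u_t$ be the geodesic from $\varphi\in\Hw$ to $v\in\Ec^1$, and let $f=\ell(\varphi,v)$.
\begin{itemize}
\item[(i)] We have $f\in L^1$, $(u_t-\varphi)/t\to f$ in $L^1$ as $t\searrow0$, and
\[
\int_Xf\,\mu_\varphi=\AM(v)-\AM(\varphi),\qquad\|f\|_\varphi=d_1(\varphi,v).
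\]
\item[(ii)] If $\AM(\varphi)=\AM(v)$, then $d_1(\varphi,v)\le2\|v-\varphi\|_\varphi$.
\item[(iii)] If $\varphi_j,v_j\in\Hw$, $\varphi_j\to\varphi$ in $C^2$ and $d_1(v_j,v)\to0$, then $\ell(\varphi_j,v_j)\to f$ in $L^1$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\psi_k\in\Hw$ decreasing to $v$, and let $t\mapsto u^k_t$ be the weak geodesic from $\varphi$ to $\psi_k$. The continuous functions $(u^k_t-\varphi)/t$ decrease when $k$ increases and when $t$ decreases. Their infimum over $(k,t)$ is $f$. Consequently
\[
\ell(\varphi,\psi_k)\searrow f\qquad\text{and}\qquad q_k:=k\,(u^k_{1/k}-\varphi)\searrow f .
\]

(i) Monotone convergence in the first formula of \eqref{eq:speed} gives $\int_Xf\mu_\varphi=\AM(v)-\AM(\varphi)$, which is finite. As $f$ is bounded above, $f\in L^1$. So $\ell(\varphi,\psi_k)$, $q_k$ and $(u_t-\varphi)/t$, which all decrease to $f$, converge in $L^1$. We can now pass to the limit in the second formula of \eqref{eq:speed} as well.

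(ii) Here $f$ has mean zero, so by (i) and \eqref{eq:ell},
\[
d_1(\varphi,v)=2\int_Xf^+\mu_\varphi\le2\int_X(v-\varphi)^+\mu_\varphi .
\]

(iii) Put $f_j=\ell(\varphi_j,v_j)$ and fix $k$. We have $v_j\to v\le\psi_k$ in $L^1$, and $\psi_k$ is continuous. By Hartogs' lemma there are constants $\delta_j\to0$ with $v_j\le\psi_k+\delta_j$, and we may also require $|\varphi_j-\varphi|\le\delta_j$. By the comparison principle, the geodesic from $\varphi_j$ to $v_j$ lies below $u^k_t+\delta_j$. Taking $t=1/k$ in \eqref{eq:ell} gives $f_j\le q_k+2k\delta_j$, and hence
\[
\limsup_{j\to\infty}\int_X(f_j-f)^+\mu_{\varphi_j}\le\|q_k-f\|_\varphi .
\]
Letting $k\to\infty$ shows that the left side is zero. On the other hand, by \eqref{eq:speed} and (i),
\[
\int_X(f_j-f)\,\mu_{\varphi_j}=\AM(v_j)-\AM(\varphi_j)-\int_Xf\,\mu_{\varphi_j}\longrightarrow0 .
\]
Since $|a|=2a^+-a$, we get $\|f_j-f\|_{\varphi_j}\to0$. This proves (iii), because $\mu_{\varphi_j}/\mu_\varphi\to1$ uniformly.
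\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Properness as a consequence of regularity}

The argument in this section is that of Darvas and Rubinstein \cite{DR}. It needs four more standard facts, none of which was invoked above.
\begin{itemize}
\item[(a)] $E$ is convex along finite energy geodesics \cite[Theorem 1.2]{BDL17}.
\item[(b)] A $d_1$-bounded sequence in $\Ec^1$ on which $E$ is bounded above has a $d_1$-convergent subsequence (\cite[Theorem 2.17]{BBEGZ}; see also \cite[Theorem 5.6]{DR}).
\item[(c)] $G$ acts on $\Hn$ by $d_1$-isometries \cite[Lemma 5.9]{DR}.
\item[(d)] There is $A>0$ with $J_\omega(u)\le A\,d_1(0,u)$ for all $u\in\Hn$ \cite[Theorem 3]{Da15}.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor:proper}]
Each $g.0$ is cscK, hence a minimizer, so $E\ge E(g.0)=E(0)=0$. The first variation of $E$ is invariant under pullback, so $E(g.u)-E(u)$ is independent of $u\in\Hn$. Thus $E$ is $G$-invariant.

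Let $\rho(w)=\inf_{g\in G}d_1(g.0,w)$. The set
\[
Z=\{w\in\Ec^1_0\mid d_1(0,w)\le2,\ \rho(w)\ge1\}
\]
is closed and bounded. By Theorem \ref{thm:main} it contains no minimizer of $E$. By (b) and lower semicontinuity, there is $\delta>0$ with $E\ge\delta$ on $Z$.

Let $u\in\Hw$. Both sides of the desired inequality are unchanged if $u$ is replaced by some $g.u$. By (c) we may therefore assume that $u\in\Hn$ and $T:=d_1(0,u)\le\rho(u)+1$. Suppose $T\ge2$, and let $w$ be the point at time $2/T$ on the geodesic from $0$ to $u$. Then $d_1(0,w)=2$ and $\rho(w)\ge\rho(u)-(T-2)\ge1$, so $w\in Z$. By (a), $\delta\le E(w)\le2E(u)/T$. If $T<2$ we simply use $E(u)\ge0$. In both cases (d) gives
\[
E(u)\ge\frac{\delta T}{2}-\delta\ge\frac{\delta}{2A}\inf_{g\in G}J_\omega(g.u)-\delta .\qedhere
\]
\end{proof}

\begin{thebibliography}{BBEGZ}
\small

\bibitem[AJL]{AJL} V. Apostolov, S. Jubert, A. Lahdili, Weighted K-stability and coercivity with applications to extremal K\"ahler and Sasaki metrics, Geom. Topol. 27 (2023), 3229--3302.

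\bibitem[Be]{Be} R. J. Berman, On the strict convexity of the K-energy, arXiv:1710.09075.

\bibitem[BB17]{BB} R. J. Berman, B. Berndtsson, Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics, J. Amer. Math. Soc. 30 (2017), 1165--1196.

\bibitem[BB25]{BB25} R. J. Berman, B. Berndtsson, Convexity of the K-energy and uniqueness of extremal metrics -- an expository introduction, arXiv:2511.03544.

\bibitem[BBEGZ]{BBEGZ} R. J. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties, J. Reine Angew. Math. 751 (2019), 27--89.

\bibitem[BDL17]{BDL17} R. J. Berman, T. Darvas, C. H. Lu, Convexity of the extended K-energy and the large time behavior of the weak Calabi flow, Geom. Topol. 21 (2017), 2945--2988.

\bibitem[BDL20]{BDL20} R. J. Berman, T. Darvas, C. H. Lu, Regularity of weak minimizers of the K-energy and applications to properness and K-stability, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 53 (2020), 267--289; arXiv:1602.03114.

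\bibitem[BK]{BK} Z. B\l ocki, S. Ko\l odziej, On regularization of plurisubharmonic functions on manifolds, Proc. Amer. Math. Soc. 135 (2007), 2089--2093.

\bibitem[BJ]{BJ} S. Boucksom, M. Jonsson, On the Yau--Tian--Donaldson conjecture for weighted cscK metrics, arXiv:2509.15016.

\bibitem[Ch]{Ch} X. X. Chen, The space of K\"ahler metrics, J. Differential Geom. 56 (2000), 189--234.

\bibitem[CC]{CC} X. X. Chen, J. Cheng, On the constant scalar curvature K\"ahler metrics (II) -- Existence results, J. Amer. Math. Soc. 34 (2021), 937--1009.

\bibitem[Da15]{Da15} T. Darvas, The Mabuchi geometry of finite energy classes, Adv. Math. 285 (2015), 182--219.

\bibitem[Da19]{Da19} T. Darvas, Geometric pluripotential theory on K\"ahler manifolds, arXiv:1902.01982.

\bibitem[DR]{DR} T. Darvas, Y. A. Rubinstein, Tian's properness conjectures and Finsler geometry of the space of K\"ahler metrics, J. Amer. Math. Soc. 30 (2017), 347--387.

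\bibitem[Ek]{Ek} I. Ekeland, On the variational principle, J. Math. Anal. Appl. 47 (1974), 324--353.

\bibitem[FS]{FS} A. Futaki, J. Shi, K-energy for the coupled constant scalar curvature K\"ahler equation, II: Coercivity and uniform K-stability, arXiv:2612.17127.

\bibitem[Li]{Li} L. Li, Strict convexity of the Mabuchi functional for energy minimizers, Ann. Fac. Sci. Toulouse Math. (6) 31 (2022), 1303--1321.

\bibitem[Liu]{Liu} Y. Liu, Alternative proof of Chen--Cheng's existence of cscK metrics, arXiv:2612.48167.

\bibitem[Mi]{Mi} G. J. Minty, On a ``monotonicity'' method for the solution of nonlinear equations in Banach spaces, Proc. Nat. Acad. Sci. U.S.A. 50 (1963), 1038--1041.

\bibitem[Sz]{Sz} G. Sz\'ekelyhidi, An introduction to extremal K\"ahler metrics, Graduate Studies in Mathematics 152, Amer. Math. Soc., 2014.

\end{thebibliography}
\end{document}
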